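\documentclass[11pt]{article}
\usepackage[letterpaper,margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\s}{\mathbf s}
\newcommand{\rr}{\mathbf r}
\newcommand{\CC}{\mathcal C}
\newcommand{\K}{\mathcal K_d}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\ub}{\underline u}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\bar\partial}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\setlist[enumerate,1]{label=(\roman*),leftmargin=2em}

\title{A short proof of the solvability criterion for\\
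right-Noetherian complex Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Xu showed that, on a compact Hermitian manifold, the radially
normalized Hessian equation of a family of strictly right-Noetherian
polynomials is solvable exactly when it has a $\CC$-subsolution at the
radial slope. We give a short self-contained proof. The underlying
convexity is obtained, jointly in the eigenvalues and the roots, by
repeatedly replacing two eigenvalues with a shifted geometric mean.
Neither the theory of G{\aa}rding polynomials nor a Liouville theorem is
used.
\end{abstract}

\tableofcontents

\section{Introduction}
Throughout, $X$ is a compact connected complex $n$-manifold with a
Hermitian metric $\chi$ and a smooth real $(1,1)$-form $\omega_0$. Set
$\omega_\varphi=\omega_0+\ddbar\varphi$, and let $\Lambda_\varphi$ list the
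eigenvalues of $\omega_\varphi$ relative to $\chi$ in decreasing order. Fix
$2\le d\le n$ and smooth real functions $a_0,\dots,a_{d-1}$ on $X$. They
define a family of polynomials and their polarizations,
\[
p_z(x)=x^d-\sum_{k<d}a_k(z)x^k,\qquad
P_z(\lambda)=\Pol_n(p_z)(\lambda)=S_d(\lambda)-\sum_{k<d}a_k(z)S_k(\lambda),
\]
where $S_k=\sigma_k/\binom nk$ is the normalized elementary symmetric
polynomial on $\R^n$. In terms of forms, the equation
$P_z(\Lambda_\varphi)=0$ reads
\begin{equation}\label{eq:forms}
\omega_\varphi^d\wedge\chi^{n-d}
=\sum_{k<d}a_k(z)\,\omega_\varphi^k\wedge\chi^{n-k}.
\end{equation}
The Monge--Amp\`ere, Hessian and Hessian quotient equations are special
cases.

The Monge--Amp\`ere equation was solved by Yau \cite{Yau78} on K\"ahler
manifolds and by Tosatti and Weinkove \cite{TW10} on Hermitian ones. For
the Hessian equation, Hou, Ma and Wu \cite{HMW10} bounded the complex
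Hessian by the square of the gradient, and Dinew and Ko{\l}odziej
\cite{DK17} closed the estimates with a Liouville theorem. Zhang
\cite{Zha17} treated the Hermitian case. Sz\'ekelyhidi \cite{Sze18},
building on Guan \cite{Gua14}, extended the scheme to concave equations
with a $\CC$-subsolution, and Guo and Song \cite{GS24} derived from it a
solvability criterion in terms of a min--max slope.

For a general polynomial, the main obstacle is the convexity of the region
bounded by the elliptic branch of $\{P_z=0\}$. Lin \cite{Lin23} introduced
right-Noetherian polynomials and proved this convexity when $d=n$. Fang and
Ma \cite{FM26a,FM26b} obtained every degree within their theory of
G{\aa}rding polynomials. Liu and Xu \cite{LX26} saw that variable
coefficients can be handled by convexity in the eigenvalues and the roots
together, and proved Theorem~\ref{thm:main} below. The purpose of this note
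is to give a simpler proof of their theorem.

\subsection{Hermitian case}
Write $r_j(z)$ for the largest real root of $p_z^{(j)}$, and
$\rr=(r_0,\dots,r_{d-1})$. The polynomial $p_z$ is \emph{strictly
right-Noetherian} if these roots exist and
$r_0>r_1\ge\dots\ge r_{d-1}$.

\begin{assumption}\label{ass}
Every $p_z$ is strictly right-Noetherian, the functions $r_0,\dots,r_{d-1}$
are smooth, and $a_{d-1}\ge0$.
\end{assumption}

The admissible class $\SH_d$, the radial scale $\kappa$, the radial slope
$\sigma$ and $\CC$-subsolutions are defined in Section~\ref{sec:defs}.

\begin{theorem}[{\cite[Theorem 1.1]{LX26}}]\label{thm:main}
Under Assumption~\ref{ass}, and provided
$\SH_d(X,\omega_0)\ne\varnothing$, the following two statements are
equivalent.
\begin{enumerate}
\item For some constant $c>0$, the problem
\begin{equation}\label{eq:main}
P_z(c^{-1}\Lambda_\varphi)=0,\qquad
c^{-1}\Lambda_\varphi(z)\in\CC^{(1)}_{P_z}\qquad(z\in X)
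\end{equation}
has a solution $\varphi\in\SH_d(X,\omega_0)$.
\item A $\CC$-subsolution at the radial slope $\sigma$ exists.
\end{enumerate}
In that case $\varphi$ is unique up to an additive constant, $c=\sigma$,
and
\begin{equation}\label{eq:slopes}
\kappa_z(\Lambda_\varphi)\equiv\sigma
=\inf_{v\in\SH_d(X,\omega_0)}\max_X\kappa_z(\Lambda_v)
=\sup_{v\in\SH_d(X,\omega_0)}\min_X\kappa_z(\Lambda_v).
\end{equation}
\end{theorem}

The proof in \cite{LX26} imports the polarization, domination and
concavity theorems of \cite{FM26a,FM26b}, the last of which involve
Pitman--Stanley polytopes and the Brunn--Minkowski inequality. It then runs
a further induction over partial polarizations. For the analysis it refers
to the second-order computation and the Liouville theorem of \cite{Sze18}.
We need none of these inputs.

The main new step is the proof of Theorem~\ref{thm:convex}. As a function
of two of its variables, a polarization has the form
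$\beta(x-c)(y-c)+\beta_0$. It is therefore unchanged when $x$ and $y$ are
both replaced by
\[
m=c+\sqrt{(x-c)(y-c)}.
\]
By induction on the degree, $c$ is a convex function of the other variables
and the roots. Since $m$ is concave in $(x,y,c)$ and decreasing in $c$, it
is concave in all the variables. The region in question is then an
increasing union of preimages of an orthant under a concave monotone map,
so it is convex. Averaging two variables at a time is a classical device
for inequalities between means \cite[Chapter II]{HLP52}; we have not seen
it used in this way.

The analytic part adapts known ideas and is proved in full.
\begin{enumerate}
\item The second-order estimate follows the method of \cite{HMW10,Sze18},
arranged so that it has no case distinctions, no perturbation of
eigenvalues and no torsion terms. Coordinates in which part of
$\partial\chi$ vanishes were used by Guan and Li \cite{GL10}.
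\item The gradient bound comes from uniform convergence and interpolation,
as in Chu and Liu \cite{CL26}. Uniform convergence comes from a stability
estimate of the type proved by Cheng--Xu and Guo--Song; see
\cite[Section 2]{GS26}, where an auxiliary Monge--Amp\`ere equation is
used. We obtain it together with the $C^0$ bound from the contact set
argument of B{\l}ocki \cite{Blo05} and Sz\'ekelyhidi \cite{Sze18}.
\item The continuity argument is essentially that of \cite{GS24,LX26}.
\end{enumerate}
The external results we rely on are classical and are listed in
Section~\ref{sec:standard}.

\subsection{K\"ahler case}
Our estimates do not use the sign of $a_{d-1}$. They therefore also give
the theorem of Fang and Ma \cite{FM26c}, which extends a theorem of Lin
\cite{Lin23b} and is the second result of \cite{LX26}.

\begin{theorem}\label{thm:kahler}
Let $\chi$ and $\omega_0$ be closed, let $a_1,\dots,a_{d-1}$ be constant,
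and let every $p_z$ be strictly right-Noetherian. Assume that the two sides
of \eqref{eq:forms} have equal integrals when $\varphi=0$. Then the problem
\[
P_z(\Lambda_\varphi)=0,\qquad
\Lambda_\varphi(z)\in\CC^{(1)}_{P_z}\qquad(z\in X)
\]
has a smooth solution if and only if some $\ub\in C^2(X)$ satisfies
$\Lambda_{\ub}(z)\in\CC^{(1)}_{P_z}$ for all $z$. The solution is unique up
to a constant. It lies in $\SH_d(X,\omega_0-\frac{a_{d-1}}d\chi)$, and
hence in $\SH_d(X,\omega_0)$ if $a_{d-1}\ge0$.
\end{theorem}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:joint} proves the
convexity theorem, from which Section~\ref{sec:scale} derives a concave
operator and the radial scale. Section~\ref{sec:estimates} contains the
estimates. The two theorems are proved in Sections~\ref{sec:proof}
and~\ref{sec:kahler}.

\section{Preliminary}\label{sec:prelim}

\subsection{Distinguished component and radial scale}\label{sec:defs}
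Let $\one=(1,\dots,1)$, let $e_i$ be the coordinate vectors, and put
$\Gamma_k=\{\lambda\in\R^n:\sigma_1,\dots,\sigma_k>0\}$, so that
$\Gamma_n=(0,\infty)^n$. If a polynomial $P$ is positive at $t\one$ for all
large $t$, then $\CC_P$ is the connected component of $\{P>0\}$ that
contains these points. Note that $P=0$ on $\partial\CC_P$, and that $\CC_P$
is symmetric when $P$ is. Put $\CC_P^{(1)}=\bigcap_i\CC_{\partial_iP}$.

The class $\SH_d(X,\omega_0)$ consists of the smooth $v$ with
$\Lambda_v\in\Gamma_d$ everywhere. Under Assumption~\ref{ass}, the
\emph{radial scale} of $\lambda\in\Gamma_d$ is the unique
$\kappa_z(\lambda)>0$ with
$\lambda/\kappa_z(\lambda)\in\partial\CC_{P_z}$; see Lemma~\ref{lem:scale}.
The \emph{radial slope} $\sigma$ is the infimum in \eqref{eq:slopes}. We
call $\ub\in C^2(X)$ a \emph{$\CC$-subsolution at $\sigma$} if
\[
\{\lambda\in\Gamma_d:\kappa_z(\lambda)=\sigma\}
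\cap\bigl(\Lambda_{\ub}(z)+\Gamma_n\bigr)
\]
is bounded for each $z\in X$. It is not required that
$\Lambda_{\ub}\in\Gamma_d$.

\subsection{Root parameters}
As in \cite{FM26b,LX26}, we parametrize polynomials by roots of their
derivatives. Let
\[
\K=\{\s\in\R^d:s_0\ge s_1\ge\dots\ge s_{d-1}\},\qquad
\K^+=\{\s\in\K:s_0>s_1\}.
\]
Starting from the constant $1$ in degree zero, define
\[
p_\s(x)=d\int_{s_0}^xp_{\s'}(t)\,dt,\qquad \s'=(s_1,\dots,s_{d-1}).
\]
This is the only monic polynomial of degree $d$ with $p_\s^{(j)}(s_j)=0$
for all $j<d$. In particular $p_z=p_{\rr(z)}$. For $\s\in\K$, induction
gives
\begin{equation}\label{eq:sign}
p_\s>0\text{ on }(s_0,\infty),\qquad
p_\s<0\text{ on }[s_1,s_0)\quad(\text{if }d\ge2).
\end{equation}
Put $P_\s=\Pol_n(p_\s)$, which is a polynomial in $(\lambda,\s)$, and
$Q_\s=\Pol_{n-1}(p_{\s'})$. Abbreviate $\CC_\s=\CC_{P_\s}$,
$\CC^{(1)}_\s=\CC^{(1)}_{P_\s}$ and $\CC'_\s=\CC_{Q_\s}\subset\R^{n-1}$. A
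symmetric multi-affine polynomial is determined by its values on the
diagonal. Hence
\begin{equation}\label{eq:basic}
\partial_1P_\s(\lambda)=\tfrac dn\,Q_\s(\lambda_2,\dots,\lambda_n),\qquad
\CC_{a\s+b\one}=a\,\CC_\s+b\one\quad(a>0,\ b\in\R).
\end{equation}
So $\lambda\in\CC^{(1)}_\s$ means that deleting any one coordinate of
$\lambda$ leaves a point of $\CC'_\s$.

\subsection{Standard facts}\label{sec:standard}
We use the identity $\CC_{S_d}=\Gamma_d$ \cite{CNS85}, Weyl's theorem that
ordered eigenvalues increase with the matrix, the maximum principle and
Schauder theory. We also use the following three statements, in which
$\Delta=\tr_\chi\ddbar$.
\begin{enumerate}[label=(\Alph*)]
\item If $\max_Xu=0$ and $\Delta u\ge-B$, then
$\|u\|_{L^1}\le C(X,\chi,B)$; see \cite[proof of Proposition 10]{Sze18}.
\item For smooth $u$ and $0<r\le1$,
\[
\|\partial u\|_\infty\le
C(X,\chi)\bigl(r^{-1}\|u\|_\infty+r\|\Delta u\|_\infty\bigr).
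\]
This is the interior $W^{2,q}$ estimate \cite[Theorem 9.11]{GT01} with
$q>2n$, combined with the Sobolev embedding and rescaled to balls of radius
comparable to $r$.
\item (Evans--Krylov, in the form of \cite[Theorem 1.2]{TWWY15}.) Let $u$
be a smooth solution of $G(\beta(z)+(u_{i\bar j}),z)=0$ on the unit ball
$B_1\subset\mathbb C^n$, with $\beta+(u_{i\bar j})$ taking values in a
compact convex set $\mathcal E$ of Hermitian matrices. Suppose $G$ is $C^1$
near $\mathcal E\times\overline{B_1}$, and is concave and uniformly
elliptic on $\mathcal E$. Then $\|u\|_{C^{2,\alpha}(B_{1/2})}\le C$, where
$\alpha\in(0,1)$ and $C$ depend only on $\mathcal E$, the ellipticity
constants, the $C^1$ norms of $G$ and $\beta$, and $\|u\|_\infty$.
\end{enumerate}

\section{Joint convexity}\label{sec:joint}
Order $\R^n\times\K$ by declaring
$(\lambda,\s)\preceq(\mu,\mathbf t)$ when $\lambda\le\mu$ and
$\s\ge\mathbf t$ coordinatewise. A function is \emph{monotone} if it is
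nondecreasing for this order. An \emph{upper set} is a subset that
contains, with each of its points, all larger ones.

\begin{theorem}\label{thm:convex}
For $1\le d\le n$, the set
$\Omega=\{(\lambda,\s)\in\R^n\times\K:\lambda\in\CC_\s\}$ is a convex upper
set, and
\begin{equation}\label{eq:sandwich}
\min_i\lambda_i>s_0\quad\Longrightarrow\quad\lambda\in\CC_\s
\quad\Longrightarrow\quad S_1(\lambda)>s_0.
\end{equation}
If $d\ge2$, then $\CC_\s\subset\CC^{(1)}_\s$, and
$\partial_i\partial_jP_\s>0$ on $\CC^{(1)}_\s$ for $i\ne j$.
\end{theorem}

\begin{proof}
The implications \eqref{eq:sandwich} follow from the first assertion.
Indeed, by \eqref{eq:sign} the set $\CC_\s$ contains $t\one$ for $t>s_0$
but not $s_0\one$. By symmetry and convexity it contains
$S_1(\lambda)\one$ whenever it contains $\lambda$.

For $d=1$ we have $\Omega=\{S_1(\lambda)>s_0\}$. Let $d\ge2$, and assume
the theorem for $(n-1,d-1)$, that is, for the sets $\CC'_\s$.

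\smallskip\emph{Step 1: the mean of two variables.}
Write $\lambda=(x,y,\xi)$ with $\xi\in\R^{n-2}$. By induction,
\[
\{y:(y,\xi)\in\CC'_\s\}=(c,\infty),\qquad c=c(\xi,\s)\in(-\infty,+\infty],
\]
where $c$ is convex and $-c$ is monotone. For fixed $\s$ the set
$\{\xi:c<\infty\}$ is open, so the convex function $c$ is continuous on it.
At such $\xi$, the affine function $y\mapsto Q_\s(y,\xi)$ vanishes at $c$
and is positive beyond $c$. By \eqref{eq:basic} and the symmetry of $P_\s$,
\begin{equation}\label{eq:hyperbola}
P_\s(x,y,\xi)=\beta\,(x-c)(y-c)+\beta_0,
\end{equation}
where $\beta>0$ and $\beta_0$ depend only on $(\xi,\s)$.

Let $E=\{(\lambda,\s):x>c,\ y>c\}$. This is a convex upper set. It consists
of the pairs for which deleting either of the first two coordinates of
$\lambda$ leaves a point of $\CC'_\s$. On $E$ define
\[
m=c+\sqrt{(x-c)(y-c)}
=\inf_{t>0}\tfrac12\bigl[tx+t^{-1}y-(t+t^{-1}-2)\,c\bigr].
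\]
Since $t+t^{-1}\ge2$, the function $m$ is an infimum of concave monotone
functions of $(\lambda,\s)$. So it is concave and monotone. Moreover
$\min(x,y)\le m\le(x+y)/2$. Define
\[
T:E\to\R^n\times\K,\qquad T(x,y,\xi;\s)=(m,\xi,m;\s).
\]
By \eqref{eq:hyperbola} and symmetry, $T$ preserves the value of
$P_\s(\lambda)$. It fixes $\s$, and its other coordinates are concave and
monotone. Hence the preimage under $T$ of a convex upper set is a convex
upper set.

\smallskip\emph{Step 2: an increasing union of convex sets.}
Let $U_0=\{(\lambda,\s):\min_i\lambda_i>s_0\}$, a convex upper set. Since
$s_0\ge s_1$, \eqref{eq:sandwich} in degree $d-1$ shows that $U_0\subset E$
and that all $\partial_iP_\s$ are positive on $U_0$. As $P_\s(s_0\one)=0$,
it follows that $P_\s>0$ on $U_0$. Also $T(U_0)\subset U_0$, so the sets
$U_{k+1}=T^{-1}(U_k)$ increase with $k$. Their union $U$ is a convex upper
set on which $P_\s>0$, and
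\[
U=T^{-1}(U)\subset E.
\]

\smallskip\emph{Step 3: $U=\Omega$.}
Fix $\s$, drop it from the notation, and regard $U_0$, $U$ and $E$ as
subsets of $\R^n$. They are open, because $T$ is continuous in $\lambda$.
It suffices to show that $P=0$ on $\partial U$, for then $U$ is a component
of $\{P>0\}$, and it contains $U_0$.

Suppose that $\lambda^*\in\partial U$ and $P(\lambda^*)>0$. The function
$\sum_i\exp\lambda_i$ is proper on the nonempty closed set
\[
Z=\{\lambda\in\partial U:\ P(\lambda)=P(\lambda^*),\
\min_i\lambda_i\ge\min_i\lambda_i^*\}.
\]
Let $\lambda=(x,y,\xi)\in Z$ be any minimizer. Choose
$\lambda^k\in U$ tending to $\lambda$ such that $m(\lambda^k)$ converges.
The limit $\bar m$ satisfies $\min(x,y)\le\bar m\le(x+y)/2$. The point
$\mu=(\bar m,\xi,\bar m)=\lim T\lambda^k$ lies in $\overline U$, and
$P(\mu)=P(\lambda)$.

We claim that $\mu\notin U$. Otherwise $\mu\in E$, so
$(\xi,\bar m)\in\CC'$, which by symmetry means $c(\xi)<\bar m$. Then $c$ is
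continuous at $\xi$, and passing to the limit gives $x,y\ge c$ and
$(x-c)(y-c)=(\bar m-c)^2>0$. Thus $\lambda\in E$ and $T\lambda=\mu\in U$.
This puts the boundary point $\lambda$ in the open set $U$, which is
impossible.

Hence $\mu\in Z$. If $x\ne y$, then $2\exp\bar m<\exp x+\exp y$, contrary
to minimality. So $x=y=\bar m$, and the cyclic shift $\mu=(y,\xi,x)$ of
$\lambda$ is again a minimizer. Applying this to the successive shifts, we
find $\lambda=t\one$ for some $t$. Now $t\le s_0$ because
$\lambda\notin U_0$, while $t\ge s_1$ by \eqref{eq:sandwich} in degree
$d-1$, because $\lambda\in\overline E$. So $P(\lambda)=p_\s(t)\le0$ by
\eqref{eq:sign}, a contradiction.

Finally, $\Omega\subset E$ and symmetry give $\CC_\s\subset\CC^{(1)}_\s$.
The last assertion follows from $\partial_1\partial_2P_\s=\beta>0$ on $E$
and symmetry.
\end{proof}

\section{Polynomial components and the radial scale}\label{sec:scale}
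From now on $d\ge2$. By Theorem~\ref{thm:convex} in degree $d-1$, the set
$\CC^{(1)}_\s$ is stable under increasing any coordinate.

\begin{lemma}\label{lem:branch}
For $\s\in\K^+$,
\[
\CC_\s=\CC^{(1)}_\s\cap\{P_\s>0\},\qquad
\partial\CC_\s=\CC^{(1)}_\s\cap\{P_\s=0\},\qquad
\overline{\CC_\s}\subset s_{d-1}\one+\Gamma_d.
\]
\end{lemma}
\begin{proof}
Let $\mathbf t=(s_1,s_1,s_2,\dots,s_{d-1})$. Then
$P_{\mathbf t}=P_\s-p_\s(s_1)$ is positive on the connected set
$\overline{\CC_\s}$, by \eqref{eq:sign}. So
$\overline{\CC_\s}\subset\CC_{\mathbf t}$. By Theorem~\ref{thm:convex},
$\CC_{\mathbf t}$ lies in $\CC^{(1)}_{\mathbf t}=\CC^{(1)}_\s$ and in
$\CC_{s_{d-1}\one}=s_{d-1}\one+\Gamma_d$. Conversely, let
$\lambda\in\CC^{(1)}_\s$ and $P_\s(\lambda)\ge0$. Then $P_\s$ increases
strictly along the ray $\lambda+\tau\one$, $\tau\ge0$, which eventually
enters $\CC_\s$. So every point of the ray at which $P_\s>0$ lies in
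$\CC_\s$, and this includes all $\tau>0$.
\end{proof}

We describe $\CC_\s$ by its canonical operator in the sense of Harvey and
Lawson \cite{HL19}. For $\s\in\K$, $\lambda\in\R^n$ and a Hermitian matrix
$A$ with eigenvalues $\lambda(A)$, put
\[
f(\lambda,\s)=\sup\{t:\lambda-t\one\in\CC_\s\},\qquad
F(A,\s)=f(\lambda(A),\s).
\]
By Theorem~\ref{thm:convex} and \eqref{eq:basic}, $f$ is finite, concave
and monotone on all of $\R^n\times\K$, and
\begin{equation}\label{eq:f}
f(\lambda,\s)\le S_1(\lambda)-s_0,\qquad
f(\lambda+a\one,\s+b\one)=f(\lambda,\s)+a-b.
\end{equation}
Monotonicity and the last identity make $f$ $1$-Lipschitz in $\lambda$ and
in $\s$ for the maximum norm. Also $\CC_\s=\{f>0\}$ and
$\partial\CC_\s=\{f=0\}$.

Below, a function of $\s\in\K^+$ is called smooth if it extends smoothly
across $\partial\K$ near each point.

\begin{proposition}\label{prop:F}
Where $\s\in\K^+$, the functions $f$ and $F$ are smooth, and the following
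hold.
\begin{enumerate}
\item $D^2_{(\lambda,\s)}f\le0$ and $|\partial_{s_j}f|\le1$. The
derivatives $f_i=\partial_{\lambda_i}f$ are positive and sum to $1$.
\item There are smooth functions $\theta_{ij}(\lambda,\s)>0$, $i<j$, with
$f_j-f_i=\theta_{ij}(\lambda_i-\lambda_j)$ and, locally uniformly,
\begin{equation}\label{eq:expansion}
F(A,\s)=f(\diag A,\s)-\sum_{i<j}\theta_{ij}(\diag A,\s)|A_{ij}|^2
+O\Bigl(\sum_{i<j}|A_{ij}|^3\Bigr).
\end{equation}
Here $\diag A=(A_{11},\dots,A_{nn})$.
\item $F(\cdot,\s)$ is concave, and its derivative is positive definite.
\end{enumerate}
\end{proposition}
\begin{proof}
The continuous functions $f$ and $F$ solve $P_\s(\lambda-f\one)=0$ and
$P_\s(\lambda(A)-F\one)=0$. The left sides are polynomials in all the
variables, and the roots are simple by Lemma~\ref{lem:branch}. The implicit
function theorem gives smoothness and
$f_i=\partial_iP_\s/\sum_k\partial_kP_\s$, evaluated at $\lambda-f\one$.
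The bounds on $D^2f$ and $\partial_{s_j}f$ hold for $\s$ in the interior of
$\K$, and extend by continuity. This proves (i).

Put $\theta_{ij}=\partial_i\partial_jP_\s/\sum_k\partial_kP_\s$, evaluated
at the same point. It is positive by Theorem~\ref{thm:convex}, and
\eqref{eq:hyperbola} gives the formula for $f_j-f_i$. Since
$\sigma_k(\lambda(A))$ is the sum of the principal $k\times k$ minors of
$A$,
\[
P_\s(\lambda(A))=P_\s(\diag A)
-\sum_{i<j}\partial_i\partial_jP_\s(\diag A)|A_{ij}|^2
+O\Bigl(\sum_{i<j}|A_{ij}|^3\Bigr).
\]
Replacing $A$ by $A-FI$ and solving for the simple root $F$ gives
\eqref{eq:expansion}. So at a diagonal matrix, $F(\cdot,\s)$ has positive
definite derivative and nonpositive Hessian. Unitary invariance gives
(iii).
\end{proof}

\begin{lemma}\label{lem:scale}
Under Assumption~\ref{ass}, the radial scale is well defined and
nondecreasing in each $\lambda_i$. The function $\kappa_z(\lambda(A))$ is
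smooth in $(z,A)$, with positive definite derivative in $A$. For $t>0$,
\begin{equation}\label{eq:level}
\{\lambda\in\Gamma_d:\kappa_z(\lambda)=t\}
=t\,\partial\CC_{P_z}=\{\lambda\in\R^n:f(\lambda,t\rr(z))=0\}.
\end{equation}
\end{lemma}
\begin{proof}
Since $r_{d-1}=a_{d-1}/d$, we have $\rr\ge0$ and $r_0>0$. For
$\lambda\in\Gamma_d=\CC_{\mathbf 0}$, the concave function
$t\mapsto f(\lambda,t\rr(z))$ on $[0,\infty)$ is positive at $0$, and tends
to $-\infty$ by \eqref{eq:f}. So it has exactly one zero, and its
derivative there is negative. As $\CC_{t\rr}=t\,\CC_{\rr}$, this zero is
$\kappa_z(\lambda)$. The monotonicity of $f$ and the implicit function
theorem give the stated properties. Finally
$\partial\CC_{t\rr}\subset\Gamma_d$ by Lemma~\ref{lem:branch}, which gives
\eqref{eq:level}.
\end{proof}

\section{A priori estimates}\label{sec:estimates}
We evaluate $F$ on real $(1,1)$-forms through their eigenvalues relative to
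$\chi$. For a smooth map $\s:X\to\K^+$, consider
\begin{equation}\label{eq:pde}
F(\omega_\varphi,\s(z))=0.
\end{equation}

\subsection{The subsolution condition}
Call $\ub\in C^2(X)$ a \emph{subsolution for $\s$} if there is $R>0$ with
\begin{equation}\label{eq:sub}
f(\Lambda_{\ub}(z)+Re_i,\s(z))>0\qquad(z\in X,\ 1\le i\le n).
\end{equation}
Every solution of \eqref{eq:pde} is a subsolution, since $f_i>0$.

\begin{lemma}[{cf.\ \cite[Remark 8]{Sze18}}]\label{lem:sub}
A function $\ub\in C^2(X)$ is a subsolution for $\s$ if and only if
$\partial\CC_{\s(z)}\cap(\Lambda_{\ub}(z)+\Gamma_n)$ is bounded for every
$z$.
\end{lemma}
\begin{proof}
Fix $z$, put $\mu=\Lambda_{\ub}(z)$ and omit $\s(z)$. Under \eqref{eq:sub}
the set lies in $\mu+[0,R]^n$. Conversely, suppose that $f(\mu+te_i)\le0$
for some $i$ and all $t>0$. The inequality is then strict, as $f_i>0$, so
the set contains the unbounded family $\mu+te_i-f(\mu+te_i)\one$. Hence
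boundedness gives \eqref{eq:sub} at each point. By continuity, monotonicity
and compactness, one $R$ serves for all points.
\end{proof}

The rest of this section proves the following statement.

\begin{theorem}\label{thm:compact}
Let $\s^{(k)},\s:X\to\K^+$ be smooth, with $\s^{(k)}\to\s$ in $C^\infty$,
and let $\ub$ be a subsolution for $\s$. If $\varphi_k$ are smooth,
$F(\omega_{\varphi_k},\s^{(k)})=0$ and $\max_X\varphi_k=0$, then a
subsequence of $(\varphi_k)$ converges in $C^\infty$ to a solution of
\eqref{eq:pde}.
\end{theorem}

Constants $C$ and $O(\cdot)$ are independent of $k$. By \eqref{eq:f},
\begin{equation}\label{eq:trace}
\tr_\chi\omega_{\varphi_k}\ge-C,\qquad\Delta\varphi_k\ge-C.
\end{equation}
Adding a form $Y\ge0$ lowers no ordered eigenvalue, and raises one of them
by at least $\frac1n\tr_\chi Y$. So by \eqref{eq:sub}, after discarding
finitely many $k$, there is $\varepsilon>0$ such that at every point
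\begin{equation}\label{eq:margin}
F(\omega_{\ub}+Y,\s^{(k)})\ge2\varepsilon
\qquad\text{whenever }Y\ge0\text{ and }\tr_\chi Y\ge nR.
\end{equation}

\subsection{The \texorpdfstring{$C^0$}{C0} estimate}
\begin{lemma}\label{lem:C0}
We have $\|\varphi_k\|_\infty\le C$, and a subsequence of $(\varphi_k)$
converges uniformly.
\end{lemma}
\begin{proof}
Take $0<\delta\le1$ and indices $k,l$ with
$\|\s^{(k)}-\s^{(l)}\|_\infty<\varepsilon\delta$. Constants in this proof
are also independent of $l$ and $\delta$. Put
\[
w=\delta^{-1}(\varphi_k-\varphi_l)+\varphi_l-\ub,\qquad
Y=\ddbar w+\varepsilon\chi,
\]
so that $\omega_{\varphi_k}=(1-\delta)\omega_{\varphi_l}
+\delta(\omega_{\ub}+Y-\varepsilon\chi)$. At any point where $Y\ge0$ we
have $\tr_\chi Y<nR$. Otherwise concavity, the Lipschitz bound in $\s$ and
\eqref{eq:margin} would give
\[
0=F(\omega_{\varphi_k},\s^{(k)})
\ge-\|\s^{(k)}-\s^{(l)}\|_\infty+\delta\varepsilon>0.
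\]

Choose a coordinate unit ball $B_1$, from a uniformly controlled family,
centered at a minimum point of $w$. Fix a uniform $0<\eta\le1$ with
$\eta\ddbar|z|^2\le\varepsilon\chi$, and let
\[
\tilde w=w+\eta|z|^2,\qquad
\Sigma=\{z\in B_1:D^2_\R\tilde w\ge0,\ w\le\min_Xw+1\}.
\]
For $\zeta\in\R^{2n}$ with $|\zeta|<\eta$, the function
$\tilde w-\zeta\cdot z$ is larger on $\partial B_1$ than at $0$. Its
minimum point is therefore interior and belongs to $\Sigma$. So
$D\tilde w(\Sigma)\supset B_\eta$. On $\Sigma$ we have
$Y\ge\ddbar\tilde w\ge0$, so the trace of the nonnegative matrix
$D^2_\R\tilde w$ is at most $C$. The area formula gives
$|B_\eta|\le\int_\Sigma\det D^2_\R\tilde w\le C|\Sigma|$. As
$w\le\min_Xw+1$ on $\Sigma$, we conclude that
\begin{equation}\label{eq:abp}
-\min_Xw\le1+C\|w\|_{L^1}.
\end{equation}

For $l=k$ we have $w=\varphi_k-\ub$. Then \eqref{eq:abp}, \eqref{eq:trace}
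and (A) give $\|\varphi_k\|_\infty\le C$. For general $l$, multiply
\eqref{eq:abp} by $\delta$ and also exchange $k$ and $l$. This gives
\begin{equation}\label{eq:stability}
\|\varphi_k-\varphi_l\|_\infty\le C\delta+C\|\varphi_k-\varphi_l\|_{L^1}.
\end{equation}
The bounded function $u=\varphi_k-\min_X\varphi_k\ge0$ satisfies
$2|\partial u|^2\le\Delta(u^2)+C$ by \eqref{eq:trace}, and
$\int_X\Delta(u^2)\chi^n=n\int_Xu^2\ddbar(\chi^{n-1})\le C$. So
$(\varphi_k)$ is bounded in $W^{1,2}$, and a subsequence converges in $L^1$
by Rellich's theorem. Every $\delta$ is allowed in \eqref{eq:stability}
once $k$ and $l$ are large, so this subsequence is uniformly Cauchy.
\end{proof}

\subsection{The \texorpdfstring{$C^2$}{C2} estimate}
\begin{proposition}\label{prop:C2}
With $K_k=1+\|\partial\varphi_k\|_\infty^2$, we have
$\|\ddbar\varphi_k\|_\infty\le CK_k$.
\end{proposition}
\begin{proof}
Drop the index $k$, and write $g=\omega_\varphi$ and
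$\lambda=\Lambda_\varphi$. By \eqref{eq:trace} it suffices to show
$\lambda_1\le CK$. Let $0<\alpha\le1\le N$ be constants to be fixed at the
end; until then $C$ does not depend on them. Put
\[
W=K^{-1}\chi^{p\bar q}\varphi_p\varphi_{\bar q}\in[0,1],\qquad
v=\ub-\varphi-\min_X(\ub-\varphi)+N\in[N,N+C].
\]
Let $z_0$ be a maximum point of $\lambda_1\exp(\alpha W+v^2/2)$. It is
enough to bound $\lambda_1/K$ at $z_0$. We may assume $\lambda_1\ge1$
there, so that $|\lambda_i|\le C\lambda_1$ by \eqref{eq:trace}.

Choose holomorphic coordinates centered at $z_0$ such that, at $z_0$,
\[
\chi_{i\bar j}=\delta_{ij},\qquad g_{i\bar j}=\lambda_i\delta_{ij},\qquad
\partial_1\chi_{i\bar j}=0\qquad\text{for all }i,j.
\]
The last condition is achieved by substituting
$z^j+\frac12b^j_{pq}z^pz^q$ for $z^j$, where
$b^j_{1i}=b^j_{i1}=-\partial_1\chi_{i\bar j}(z_0)$ and the other
coefficients vanish. These charts are uniformly controlled. All derivatives
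below are ordinary partial derivatives at $z_0$. Put
$L=\sum_if_i\partial_i\partial_{\bar i}$, with $f_i$ evaluated at
$(\lambda(z_0),\s(z_0))$. By Proposition~\ref{prop:F}, $0<f_1\le f_i$ and
$\sum_if_i=1$.

Let $H=\log g_{1\bar1}$. Since $g_{1\bar1}/\chi_{1\bar1}\le\lambda_1$ with
equality at $z_0$, the function $H-\log\chi_{1\bar1}+\alpha W+v^2/2$ has a
local maximum at $z_0$. Hence
\begin{equation}\label{eq:max}
H_i=-\alpha W_i-vv_i+O(1),\qquad
LH+\alpha LW+vLv+\sum_if_i|v_i|^2\le C.
\end{equation}

\emph{Step 1: differentiating the equation.}
The equation is $F(A,\s)=0$, where $A=B(g_{i\bar j})B$ and
$B=(\chi_{i\bar j})^{-1/2}$. At $z_0$ we have $B=I$ and
$\partial_1B=\partial_{\bar1}B=0$, so
\[
\partial_pA_{ii}=\varphi_{i\bar ip}+O(1+|\lambda_i|),\qquad
\partial_1A_{i1}=\partial_1g_{i\bar1},\qquad
\partial_1\partial_{\bar1}A_{ii}
=\partial_i\partial_{\bar i}g_{1\bar1}+O(\lambda_1).
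\]
By \eqref{eq:expansion}, the functions $f(\diag A,\s)$ and
$\sum_{i<j}\theta_{ij}|A_{ij}|^2$ agree to second order at $z_0$. Apply
$\partial_p$ and $\partial_1\partial_{\bar1}$ to both, and use
$|\partial_{s_j}f|\le1$ and the joint concavity $D^2_{(\lambda,\s)}f\le0$.
This gives
\begin{equation}\label{eq:diff}
\Bigl|\sum_if_i\varphi_{i\bar ip}\Bigr|\le C\sum_if_i(1+|\lambda_i|),\qquad
Lg_{1\bar1}\ge\sum_{i>1}\theta_{1i}|\partial_1g_{i\bar1}|^2-C\lambda_1.
\end{equation}

\emph{Step 2: the terms $LW$ and $Lv$.}
Put
\[
M_i=1+K^{-1}\sum_p\bigl(|\varphi_{pi}|^2+|\varphi_{p\bar i}|^2\bigr),
\qquad M=\sum_if_iM_i.
\]
Then $(1+|\lambda_i|)^2\le CKM_i$, so
\begin{equation}\label{eq:M}
f_1\lambda_1^2\le\sum_if_i(1+|\lambda_i|)^2\le CKM.
\end{equation}
Differentiating $W$ gives $|W_i|^2\le CM_i$ and
\[
W_{i\bar i}=M_i+2K^{-1}\operatorname{Re}\sum_p\varphi_{i\bar ip}\varphi_{\bar p}
+O\bigl(M_i^{1/2}\bigr).
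\]
With the first inequality in \eqref{eq:diff}, we obtain
\begin{equation}\label{eq:LW}
LW\ge M-C\sum_if_iM_i^{1/2}\ge\tfrac12M-C.
\end{equation}
Next apply \eqref{eq:margin} with $Y_{1\bar1}=nR$ and all other entries
zero. The concave function $F(\cdot,\s)$ lies below its tangent plane at
$g$, so $2\varepsilon\le Lv+nRf_1$. By \eqref{eq:M},
\begin{equation}\label{eq:Lv}
Lv\ge2\varepsilon-CKM/\lambda_1^2.
\end{equation}

\emph{Step 3: the term $LH$.}
Put $b_i=(f_i-f_1)\lambda_1/(\lambda_1+|\lambda_i|)$, so $b_1=0$. Since
$f_i-f_1=\theta_{1i}(\lambda_1-\lambda_i)$, we have
\[
b_i\le\lambda_1\theta_{1i}\quad(i>1),\qquad 0\le b_i\le f_i,\qquad
f_i-b_i\le f_1+f_i|\lambda_i|/\lambda_1.
\]
Also $\partial_1g_{i\bar1}=\partial_ig_{1\bar1}+O(1)=\lambda_1H_i+O(1)$,
which implies
$\lambda_1^{-2}|\partial_1g_{i\bar1}|^2\ge(1-\lambda_1^{-1})|H_i|^2-C$.
The second inequality in \eqref{eq:diff} now gives
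\[
LH=\frac{Lg_{1\bar1}}{\lambda_1}-\sum_if_i|H_i|^2
\ge\sum_ib_i\frac{|\partial_1g_{i\bar1}|^2}{\lambda_1^2}-\sum_if_i|H_i|^2-C
\ge-\sum_i\gamma_i|H_i|^2-C,
\]
where $\gamma_i=f_1+f_i(1+|\lambda_i|)/\lambda_1\le Cf_i$. By
\eqref{eq:max}, $|H_i|^2\le C\alpha^2M_i+3v^2|v_i|^2+C$. Apply $t\le1+t^2$
with $t=3v^2(1+|\lambda_i|)/\lambda_1$, and then \eqref{eq:M}, to get
\[
3v^2\gamma_i\le f_i+Cv^4KM/\lambda_1^2.
\]
Since $|v_i|^2\le CK$, it follows that
\begin{equation}\label{eq:LH}
LH\ge-\sum_if_i|v_i|^2-C\alpha^2M-Cv^4K^2M/\lambda_1^2-C.
\end{equation}

\emph{Step 4: conclusion.}
Insert \eqref{eq:LW}, \eqref{eq:Lv} and \eqref{eq:LH} into \eqref{eq:max}.
For a constant $C_1\ge1$ independent of $\alpha$ and $N$,
\[
\Bigl(\frac\alpha2-C_1\alpha^2-\frac{C_1v^4K^2}{\lambda_1^2}\Bigr)M
+2\varepsilon v\le C_1.
\]
Take $\alpha=1/(4C_1)$ and $N=1+C_1/\varepsilon$. Then the bracket is
negative, that is, $\lambda_1<4C_1v^2K$ at $z_0$.
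\end{proof}

\subsection{The gradient and higher order estimates}
\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Pass to the uniformly convergent subsequence of Lemma~\ref{lem:C0}. Given
$0<\eta\le1$, fix $l$ with $\|\varphi_k-\varphi_l\|_\infty\le\eta^2$ for
all $k\ge l$. Apply (B) to $\varphi_k-\varphi_l$ with $r=\eta K_k^{-1/2}$.
By Proposition~\ref{prop:C2},
\[
K_k^{1/2}\le C\eta K_k^{1/2}+CK_l\qquad(k\ge l),
\]
with $C$ independent of $\eta$ and $l$. Choosing $C\eta\le\frac12$ shows
that $K_k$ is bounded, and hence so is $\ddbar\varphi_k$.

The values of the maps $\s^{(k)}$ lie in a compact subset of $\K^+$. So by
Proposition~\ref{prop:F} the equations are concave, uniformly elliptic and
uniformly smooth on a fixed ball of matrices containing all
$\omega_{\varphi_k}$. Now (C) bounds $\varphi_k$ in $C^{2,\alpha}$, and
Schauder estimates bound it in every $C^m$. The subsequence therefore
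converges in $C^\infty$, and its limit solves \eqref{eq:pde}.
\end{proof}

\section{Proof of Theorem~\texorpdfstring{\ref{thm:main}}{1.1}}\label{sec:proof}

\begin{lemma}\label{lem:linear}
Let $L=L^{i\bar j}\partial_i\partial_{\bar j}$ have smooth positive
definite coefficients on $X$. Then $(u,b)\mapsto Lu-b$ is an isomorphism
from $\{u\in C^{2,\alpha}:\int_Xu\chi^n=0\}\times\R$ onto $C^\alpha$.
\end{lemma}
\begin{proof}
It is equivalent to show that $u\mapsto Lu-\int_Xu\chi^n$ is an isomorphism
from $C^{2,\alpha}$ onto $C^\alpha$. This map is a compact perturbation of
the isomorphism $L-1$, so it has index zero. If $Lu$ is constant, then $u$
is constant by the strong maximum principle. So the map is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $u,v\in\SH_d(X,\omega_0)$, we have $\omega_u\le\omega_v$ at a maximum
point of $u-v$, and so $\kappa_z(\Lambda_u)\le\kappa_z(\Lambda_v)$ there.
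Thus
\begin{equation}\label{eq:minmax}
0<\min_X\kappa_z(\Lambda_u)\le\max_X\kappa_z(\Lambda_v),
\end{equation}
and in particular $0<\sigma<\infty$. By Lemma~\ref{lem:branch} and
\eqref{eq:level}, problem \eqref{eq:main} is equivalent to
$\kappa_z(\Lambda_\varphi)\equiv c$, and also to
$F(\omega_\varphi,c\rr)=0$. By \eqref{eq:level} and Lemma~\ref{lem:sub}, a
$\CC$-subsolution at $\sigma$ is the same as a subsolution for $\sigma\rr$.

\smallskip\emph{Necessity and uniqueness.}
Let $(\varphi,c)$ solve \eqref{eq:main}. Taking $u=\varphi$ and then
$v=\varphi$ in \eqref{eq:minmax} shows that $\varphi$ attains both the
infimum and the supremum in \eqref{eq:slopes}. So $c=\sigma$,
\eqref{eq:slopes} holds, and $\varphi$ is a subsolution for $\sigma\rr$. If
$\tilde\varphi$ is another solution, then
$F(\omega_{\tilde\varphi},\sigma\rr)=F(\omega_\varphi,\sigma\rr)$.
Integrating the derivative of $F$ along the segment between the two forms
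gives $L(\tilde\varphi-\varphi)=0$ with $L$ as in Lemma~\ref{lem:linear}.
Hence $\tilde\varphi-\varphi$ is constant.

\smallskip\emph{Existence.}
Let $\ub$ be a subsolution for $\sigma\rr$. By continuity it is one for
$(\sigma+\eta)\rr$ with some $\eta>0$. Since $f$ is monotone and $\rr\ge0$,
it is a subsolution for $\rho\rr$ whenever $\rho$ is a smooth function with
$0<\rho\le\sigma+\eta$. Choose $v\in\SH_d(X,\omega_0)$ with
$h:=\kappa_z(\Lambda_v)\le\sigma+\eta$. Let $J$ be the set of $t\in[0,1]$
for which
\[
\kappa_z(\Lambda_\varphi)=(1-t)h+b
\]
has a solution $(\varphi,b)\in\SH_d(X,\omega_0)\times\R$. The pair $(v,0)$
shows that $0\in J$. The set $J$ is open by Lemmas~\ref{lem:scale}
and~\ref{lem:linear}, the implicit function theorem and elliptic
regularity.

Let $t_k\in J$ tend to $t$, with solutions $(\varphi_k,b_k)$ normalized by
$\max_X\varphi_k=0$. Evaluating the equation at a minimum and a maximum of
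$\varphi_k-v$ gives $t_k\min h\le b_k\le t_k\max h$. So the functions
$\rho_k=(1-t_k)h+b_k$ satisfy
\[
0<\min_Xh\le\rho_k\le\max_Xh\le\sigma+\eta,
\]
and a subsequence converges smoothly to some $\rho=(1-t)h+b$ with the same
bounds. Theorem~\ref{thm:compact}, applied with $\s^{(k)}=\rho_k\rr$, gives
a smooth $\varphi$ with $F(\omega_\varphi,\rho\rr)=0$. By \eqref{eq:level},
$\varphi\in\SH_d(X,\omega_0)$ and $\kappa_z(\Lambda_\varphi)=\rho$. Hence
$J$ is closed, so $1\in J$. This solves \eqref{eq:main} with $c=b>0$.
\end{proof}

\section{K\"ahler case}\label{sec:kahler}
\begin{proof}[Proof of Theorem~\ref{thm:kahler}]
Here $r_1,\dots,r_{d-1}$ and $\CC^{(1)}=\CC^{(1)}_{P_z}$ do not depend on
$z$, and the simple root $r_0$ is smooth. By Lemma~\ref{lem:branch}, the
problem is $F(\omega_\varphi,\rr)=0$, and its solutions satisfy
$\Lambda_\varphi\in r_{d-1}\one+\Gamma_d$ with $r_{d-1}=a_{d-1}/d$.
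Uniqueness follows as in Section~\ref{sec:proof}, and a solution can serve
as $\ub$.

Conversely, let $\ub$ be given. By Stokes' theorem and approximation,
\[
I(\tau)=\int_XP_z(\Lambda_u+\tau\one)\,\chi^n
\]
does not depend on $u\in C^2(X)$. We have $I(0)=0$, and taking $u=\ub$
shows that $I'>0$ on $[0,\infty)$. By \eqref{eq:sandwich}, we can fix
$\tau_0>0$ with $\Lambda_0(z)+\tau_0\one\in\CC_{P_z}$ for all $z$. Put
$\psi=P_z(\Lambda_0+\tau_0\one)/I(\tau_0)$, a positive function with
$\int_X\psi\chi^n=1$. For $0\le\tau\le\tau_0$ consider
\begin{equation}\label{eq:kpath}
P_z(\Lambda_\varphi+\tau\one)=I(\tau)\psi,\qquad
\Lambda_\varphi+\tau\one\in\CC^{(1)},
\end{equation}
a variant of the path in \cite{FM26c,LX26}. At $\tau=\tau_0$ it is solved
by $\varphi=0$. For openness, add an unknown constant to the right side and
use Lemma~\ref{lem:linear}; integration shows that the constant vanishes.

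For closedness, let $r_0^\tau(z)\ge r_0(z)$ be the root of
$p_z-I(\tau)\psi(z)$ in $(r_1,\infty)$. It is simple, hence smooth in
$(z,\tau)$. By Lemma~\ref{lem:branch}, \eqref{eq:kpath} is \eqref{eq:pde}
for $\s^\tau=(r_0^\tau,r_1,\dots,r_{d-1})-\tau\one$. Moreover
$\Lambda_{\ub}\in\CC^{(1)}\subset\CC^{(1)}-\tau\one=\CC^{(1)}_{\s^\tau}$.
So for large $R$,
\[
P_{\s^\tau}(\Lambda_{\ub}+Re_i)
=P_{\s^\tau}(\Lambda_{\ub})+R\,\partial_iP_{\s^\tau}(\Lambda_{\ub})>0,
\]
and $\ub$ is a subsolution for $\s^\tau$ by Lemma~\ref{lem:branch}.
Theorem~\ref{thm:compact} now gives closedness. Therefore \eqref{eq:kpath}
is solvable at $\tau=0$.
\end{proof}

\end{document}
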